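\documentclass{amsart}

\usepackage{amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\last}{\mathrm{last}}

\begin{document}

\title{Optimal Sorting for Greedoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  If the order of some items is known to be one of $N$ given
  permutations, then $\log_2 N$ comparisons are needed to sort
  them. Kahn and Saks proved that $O(\log N)$ comparisons suffice when
  the permutations are the linear extensions of a partial
  order. Berendsohn extended this to antimatroids and asked whether it
  holds for greedoids, where an item that may come next can lose this
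  possibility later on.

  In this paper we answer the question positively: $11.1 \log_2 N$
  comparisons suffice for every full greedoid. We represent a greedoid
  as a Petri net in which a clock tests persistent places, each
  standing for a disjunctive cause. By the exchange
  axiom, certain transpositions can be applied to an order
  almost independently of each other. This gives a sharp Fibonacci
  bound on the number of items that an order can keep waiting, and the
  sorting bound follows. We also obtain a polynomial time algorithm
  that uses a feasibility oracle and $O(\log N \log\log N)$
  comparisons, and we determine the optimal running time of on-line
  algorithms.
\end{abstract}

\maketitle

\section{Introduction}

Sorting with prior information is a classical problem. The unknown
order of $n$ elements belongs to a known set of $N$ permutations, and
it has to be identified by comparisons. At least $\log N$ comparisons
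are needed in the worst case (logarithms are in base $2$). For a class
of such problems, the \emph{information-theoretic bound} is said to
hold if $O(\log N)$ comparisons suffice. Fredman~\cite{Fre76} proved
that $\log N + 2n$ comparisons are always enough. He also showed that
the additive term cannot be dropped: some sets of $O(n)$ permutations
require $\Omega(n)$ comparisons.

The best studied case is that of the linear extensions of a partial
order. Kahn and Saks~\cite{KS84} proved the information-theoretic bound
for it by finding a comparison with two roughly equally likely
outcomes, a line of work that is still active~\cite{ACPP26}. Efficient
algorithms were given by Kahn and Kim~\cite{KK95}, and then
in~\cite{CFJJM13,HHIRTT25,HRR25}. Partial orders only express
conjunctive constraints. Allowing also disjunctive ones, such as ``$c$
comes after $a$ or after $b$'', leads to \emph{antimatroids}. Their
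balanced comparisons were studied by Eppstein~\cite{Epp14}, and the
information-theoretic bound for them was recently proved by
Berendsohn~\cite{Ber25}.

In this paper we are interested in \emph{greedoids}~\cite{KLS91,BZ92},
the common generalisation of matroids and antimatroids. They describe,
for instance, the orders in which the columns of a non-singular matrix
can serve as pivots in Gaussian elimination. Berendsohn showed that his
algorithm is not optimal for greedoids. In the conclusions
of~\cite{Ber25} he left open whether the information-theoretic bound
holds for them, and whether they can be sorted efficiently by other
means. To our knowledge, Fredman's bound is the best one available so
far for the first question.

The difficulty is that, in a greedoid, an element that is available as
the next one need not remain so. Consider the greedoid in
Figure~\ref{fig:running}, our running example. Its orders are the paths
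from bottom to top, namely $123$, $132$, $213$ and $312$. Element $3$
is available at the start, but it is not available after $2$. The
analogous greedoid on $n$ elements has $2^{n-1}$ orders, whereas
letting available elements stay available would give all $n!$ of
them. Hence one cannot simply relax a greedoid to an antimatroid. Nor
can one set aside a long chain common to all orders, as is done for
partial orders~\cite{CFJJM13,HHIRTT25,HRR25}, since such a chain need
not exist (Example~\ref{ex:nochain}).

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=1.7,yscale=0.9]
  \node (e) at (0,0) {$\emptyset$};
  \node (a) at (0,1) {$\{1\}$};
  \node (b) at (-1,1) {$\{2\}$};
  \node (c) at (1,1) {$\{3\}$};
  \node (ab) at (-0.6,2) {$\{1,2\}$};
  \node (ac) at (0.6,2) {$\{1,3\}$};
  \node (t) at (0,3) {$\{1,2,3\}$};
  \draw (e)--(a) (e)--(b) (e)--(c) (a)--(ab) (a)--(ac)
        (b)--(ab) (c)--(ac) (ab)--(t) (ac)--(t);
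\end{tikzpicture}
\caption{The feasible sets of the running example, for $n=3$}
\label{fig:running}
\end{figure}

Greedoids resemble a model from concurrency theory. Baldan, Bruni, Corradini,
Gadducci, Melgratti and Montanari~\cite{BBCGMM18} showed that
disjunctive causes can be modelled by the \emph{persistent places} of
Crazzolara and Winskel~\cite{CW05}. They write the enabling condition
of an event as a conjunction of disjunctions, and give each disjunction
a place that any of its members can fill. Such a place is never emptied
and does not record who filled it. A similar description applies to the
\emph{positions} of an order, regarded as the ticks of a clock. A
greedoid becomes a net in which, before each step, exactly one of the
places tested by the next tick is empty. The available elements are
those that can fill it. Thus, although availability is not monotone, it
is governed by places that are.

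Say that an element \emph{waits} in an order if it is available at some
step at which another element is chosen. The exchange axiom of greedoids
shows that a waiting element can be transposed with the last element
that was preferred to it, and that all other steps but one are
unaffected. Combining these transpositions, we prove that if $\beta$
elements wait in some order, then $N$ is at least the Fibonacci number
$F_{\beta+2}$ (Theorem~\ref{th:fib}). This is best possible. We then
give an algorithm that makes at most
\[
  \log N + 7\beta \;\leq\; 11.1 \log N
\]
comparisons (Theorem~\ref{th:main}), which settles the first question.

The answer to the second question depends on how the greedoid is
given. From the list of its feasible sets, the algorithm above runs in
polynomial time. With a feasibility oracle, we achieve polynomial time
and $O(\log N \log\log N)$ comparisons (Theorem~\ref{th:oracle}); we do
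not know whether the factor $\log\log N$ is needed here. If only the
elements available after the current output are reported, which is how
the heapsort algorithm of~\cite{Ber25} accesses its input, the optimal
running time is $\Theta(n + \log N \log\log N)$
(Theorem~\ref{th:online}).

\subsection{Structure of the paper}
In Section~\ref{sec:greedoids} we recall greedoids and their sorting
problem. In Section~\ref{sec:nets} we characterise full greedoids as a
class of nets with persistence. In Section~\ref{sec:waiting} we bound
the number of waiting elements. In Section~\ref{sec:sorting} we derive
the sorting algorithms. Section~\ref{sec:conc} concludes.

\section{Greedoids and their sorting problem}
\label{sec:greedoids}

In this section we fix the terminology, following~\cite{KLS91,BZ92}.
Throughout, $E$ is a set of $n \geq 1$ elements and $[j]$ stands for
$\{1,\ldots,j\}$. We write $X+y$ for $X \cup \{y\}$ and $X-y$ for
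$X \setminus \{y\}$. A set \emph{misses} another one if they are
disjoint, and \emph{meets} it otherwise.

\begin{defi}[full greedoid]
  A \emph{full greedoid} is a pair $G = (E,\F)$, where $\F$ is a family
  of subsets of $E$, called \emph{feasible}, such that
  \begin{itemize}
  \item $\emptyset \in \F$ and $E \in \F$;
  \item if $X, Y \in \F$ and $|Y| > |X|$, then $X+y \in \F$ for some
    $y \in Y \setminus X$ (\emph{exchange}).
  \end{itemize}
  The elements \emph{available} at $X \in \F$ are those in
  $\Gamma(X) = \{ y \in E \setminus X \mid X+y \in \F \}$.
\end{defi}

By exchange, if $X \subseteq Y$ are feasible, then $X$ can be extended
to $Y$ one element at a time through feasible sets. In particular
$\Gamma(X) \neq \emptyset$ for $X \neq E$. The antimatroids on $E$ are
the full greedoids whose feasible sets are closed under union.

\begin{defi}[basic word, sorting]
  A \emph{basic word} of $G$ is a permutation $w = x_1 \cdots x_n$ of
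  $E$ such that all sets $X_j = \{x_1, \ldots, x_j\}$ are feasible. The
  number of basic words is denoted by $N$. \emph{Sorting} $G$ means
  determining an unknown basic word $w$ by \emph{comparisons}, each of
  which reveals which of two chosen elements comes first in $w$.
\end{defi}

\begin{rem}
  Fullness is what makes basic words orders of all of $E$. We assume it
  from now on and just speak of greedoids. We also say that an element
  is available after a word when it is available at the set of its
  letters.
\end{rem}

\begin{exa}
  \label{ex:gauss}
  Let $E$ be the set of columns of a non-singular $n \times n$
  matrix. Call $X$ feasible if the submatrix formed by the first $|X|$
  rows and the columns in $X$ is non-singular. This is the well-known
  Gaussian elimination greedoid~\cite{KLS91}.

  Take the matrix whose first row consists of ones and whose other rows
  are the first $n-1$ unit vectors. The resulting greedoid $C_n$ on
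  $[n]$ is our running example: a non-empty set $X$ is feasible iff
  $[\,|X|-1\,] \subseteq X$. Its basic words are obtained by cutting
  $1\,2 \cdots n$ into blocks and moving the last letter of each block
  to the front of that block. Hence $N = 2^{n-1}$.
\end{exa}

\section{Greedoids as Nets with Persistence}
\label{sec:nets}

In this section we describe a greedoid by a conjunction of disjunctions
for each position. Recall from~\cite{CW05,BBCGMM18} that a \emph{net
  with persistence} is a Petri net with a distinguished set of
initially empty \emph{persistent} places. A transition with such a
place in its pre-set requires a token there but does not remove it, and
further tokens added to a marked persistent place have no effect. We
only use this firing rule, so we do not impose the well-formedness
conditions that~\cite{BBCGMM18} needs for unfoldings.

\begin{defi}[clocked net]
  Let $\D_1, \ldots, \D_n$ be families of non-empty subsets of $E$,
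  called \emph{disjuncts}. Their \emph{clocked net} has a transition
  for each element of $E$, further transitions $t_1, \ldots, t_n$
  called \emph{ticks}, and the following places:
  \begin{itemize}
  \item for each $j$ and each $S \in \D_j$, a persistent place which is
    filled by every element of $S$ and is in the pre-set of $t_j$;
  \item for each element, an initially marked input place of its own;
  \item places $a$ and $b$, with $a$ initially marked, such that each
    element moves a token from $a$ to $b$ and each tick moves it back;
  \item places $r_1, \ldots, r_{n+1}$, with $r_1$ initially marked,
    such that $t_j$ moves a token from $r_j$ to $r_{j+1}$.
  \end{itemize}
  A \emph{state} is the set of elements occurring in a firing sequence
  that is empty or ends with a tick. The net is \emph{determinate} if
  every state $X \neq E$ misses exactly one member of $\D_{|X|+1}$.
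\end{defi}

In words, elements and ticks alternate, and each of them fires at most
once. From a state $X$, an element $y \notin X$ can be fired and
followed by a tick exactly when $X+y$ meets all members of
$\D_{|X|+1}$. In particular, a state with at least $j$ elements meets
all members of $\D_j$.

\begin{thm}[greedoids vs determinate nets]
  \label{th:net}
  The pair $(E,\F)$ is a greedoid iff $\F$ is the set of states of a
  determinate clocked net. In this case, the member of $\D_{|X|+1}$
  missed by a state $X \neq E$ is $\Gamma(X)$.
\end{thm}

\begin{proof}
  $(\Leftarrow)$ Let $X \neq E$ be a state, and let $S$ be the member
  of $\D_{|X|+1}$ that it misses. Then $X+y$ is a state iff $y \in S$,
  that is, $\Gamma(X) = S$. Every state larger than $X$ meets $S$,
  which gives exchange. Since $S \neq \emptyset$, every state other
  than $E$ can be extended, so $E$ is a state.

  $(\Rightarrow)$ Let $\D_j = \{ \Gamma(X) \mid X \in \F,\ |X| = j-1 \}$.
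  By exchange, each feasible set of size $j$ meets all members of
  $\D_j$. Let $X$ be feasible of size $j-1$. It misses
  $\Gamma(X)$. Suppose that it also misses $\Gamma(X') \in \D_j$. For
  $y \in \Gamma(X)$ the set $X+y$ meets $\Gamma(X')$, hence
  $y \in \Gamma(X')$. Thus $\Gamma(X) \subseteq \Gamma(X')$. Then $X'$
  misses $\Gamma(X)$, and the same argument gives the opposite
  inclusion. So $X$ misses exactly one member of $\D_j$, and $X+y$
  meets all of them iff $y \in \Gamma(X)$. By induction on their size,
  states and feasible sets coincide.
\end{proof}

For the running example, $\D_j$ consists of $\{j, \ldots, n\}$ and, if
$j \geq 2$, of $\{j-1\}$. The tick $t_j$ thus requires the element
$j-1$ \emph{and} one \emph{or} another of the elements $j, \ldots, n$.

By the theorem, the available elements depend only on which place is
empty, and not on how the others were filled. We record this in the
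form that will be used. It can also be read as a standard property of
the rank closure of a greedoid~\cite{KLS91}.

\begin{cor}[only the empty place matters]
  \label{co:history}
  Let $X$ and $X'$ be feasible sets of the same size. If $X'$ misses
  $\Gamma(X)$, then $\Gamma(X') = \Gamma(X)$.
\end{cor}

\begin{proof}
  The case $X = E$ is trivial. Otherwise $\Gamma(X)$ is a member of
  $\D_{|X|+1}$ missed by $X'$, and the only such member is
  $\Gamma(X')$.
\end{proof}

\section{Waiting Elements}
\label{sec:waiting}

In this section we show that a basic word can keep only $O(\log N)$
elements waiting. We first associate a transposition with each waiting
element, and then show how these transpositions can be combined.

For a basic word $w = x_1 \cdots x_n$ we write
$\Gamma_j(w) = \Gamma(X_{j-1})$ for the set of elements available at
step $j$.

\begin{defi}[waiting, parent, independence]
  An element $y$ \emph{waits at step $j$} of $w$ if
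  $y \in \Gamma_j(w) - x_j$. We denote by $W(w)$ the set of elements
  that wait at some step, and by $\beta$ the maximum of $|W(w)|$ over
  all basic words.

  For $y \in W(w)$, let $\last_w(y)$ be the last step at which $y$
  waits. The letter of $w$ in position $\last_w(y)$ is the
  \emph{parent} of $y$, and $y$ is a \emph{child} of it. A subset of
  $W(w)$ is \emph{independent} for $w$ if it does not contain an
  element together with its parent.
\end{defi}

A parent precedes its children in $w$. Hence the parent relation,
restricted to $W(w)$, is a forest, and independence has its usual
meaning in this graph. For instance, in the word $1\,2 \cdots n$ of
$C_n$ each $y \geq 2$ waits at the steps $1, \ldots, y-1$. Its parent
is $y-1$, and the forest is a path.

\subsection{Transpositions}

For $y \in W(w)$ we denote by $w^y$ the permutation obtained from $w$
by transposing $y$ with its parent.

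\begin{lem}[transposing with the parent]
  \label{le:swap}
  Let $y = x_q \in W(w)$ and $p = \last_w(y)$. Then
  \begin{enumerate}
  \item $w^y$ is a basic word;
  \item $\Gamma_j(w^y) = \Gamma_j(w)$ for all $j \neq q$;
  \item if $z \in W(w)$ comes after $y$ in $w$ and $\last_w(z) = p$,
    then $z \in \Gamma_q(w^y)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $X'_j$ be the set of the first $j$ letters of $w^y$. We have
  $X'_j = X_j - x_p + y$ for $p \leq j < q$, and $X'_j = X_j$
  otherwise. The set $X'_p = X_{p-1} + y$ is feasible, since $y$ waits
  at step $p$.

  Let $p < j < q$ and assume that $X'_{j-1}$ is feasible. Its only
  element outside $X_{j-1}$ is $y$. Moreover
  $y \notin \Gamma(X_{j-1})$, because $y \neq x_j$ and $y$ does not
  wait after step $p$. Hence $X'_{j-1}$ misses $\Gamma(X_{j-1})$, and
  Corollary~\ref{co:history} gives
  $\Gamma(X'_{j-1}) = \Gamma(X_{j-1})$. In particular
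  $X'_j = X'_{j-1} + x_j$ is feasible. By induction this proves (1), as
  well as (2) for $p < j < q$. For $j \leq p$ and for $j > q$ we have
  $X'_{j-1} = X_{j-1}$, so (2) is immediate.

  For (3), the word $w^z$ is basic by (1). Its first $q$ letters form
  the set $X_q - x_p + z$, which is $X'_{q-1} + z$.
\end{proof}

Thus the transposition can only harm the other children of $x_p$ and
the children of $y$. By point (3), those children of $x_p$ that come
after $y$ get a new occasion to wait. Independence takes care of the
children of $y$.

\subsection{Counting basic words}

We next show that there are at least as many basic words as independent
sets. For the sake of the induction we fix a prefix.

\begin{prop}[independent sets vs basic words]
  \label{pr:indep}
  Let $w = x_1 \cdots x_n$ be a basic word and $0 \leq k \leq n$. Let
  $M \subseteq W(w)$ be such that $\last_w(z) > k$ for all $z \in
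  M$. Then the number of basic words beginning with $x_1 \cdots x_k$ is
  at least the number of subsets of $M$ that are independent for $w$.
\end{prop}

\begin{proof}
  We proceed by induction on $n-k$, for all $w$ and $M$ at once. If
  $k = n$, then $M = \emptyset$ and both numbers are $1$.

  Let $k < n$ and $p = k+1$. Every element of $M$ waits at a step that
  is at least $p$, hence $x_p \notin M$. Let $y_1, \ldots, y_s$ be the
  elements $z \in M$ with $\last_w(z) = p$, in the order of $w$. We
  classify the independent subsets $I$ of $M$ by the first of these
  elements that they contain.

  Those containing none of them are subsets of
  $M \setminus \{y_1, \ldots, y_s\}$. By inductive hypothesis, their
  number is at most that of the basic words beginning with
  $x_1 \cdots x_k\, x_p$.

  Now fix $i \in [s]$, and consider those $I$ for which the first one
  is $y_i$. Let $q$ be the position of $y_i$ in $w$, and let
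  $w' = w^{y_i}$. Let $M'$ be obtained from $M$ by removing
  $y_1, \ldots, y_i$ and the children of $y_i$ in $w$. Then
  $I - y_i \subseteq M'$. We claim that every $z \in M'$ satisfies:
  \begin{quote}
    $z \in W(w')$, $\last_{w'}(z) > p$, and the parent of $z$ in $w'$
    is either $x_p$ or the parent of $z$ in $w$.
  \end{quote}
  By Lemma~\ref{le:swap}(2), at each step other than $p$ and $q$ the
  same elements wait in $w$ and in $w'$, and the same letter is
  chosen. At step $q$ the word $w'$ chooses $x_p$. There are two cases.
  \begin{itemize}
  \item If $\last_w(z) = p$, then $z$ is one of $y_{i+1}, \ldots,
    y_s$. By Lemma~\ref{le:swap}(3) it waits at step $q$ of $w'$, and
    it does not wait later. So its parent in $w'$ is $x_p$.
  \item If $\last_w(z) = j > p$, then $j \neq q$ because $z$ is not a
    child of $y_i$. Hence $z$ waits at step $j$ of $w'$, and
    $\last_{w'}(z)$ is $j$ or $q$. So its parent in $w'$ is $x_j$ or
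    $x_p$.
  \end{itemize}
  This proves the claim. Since $x_p \notin M'$, it follows that
  $I - y_i$ is independent for $w'$. We apply the inductive hypothesis
  to $w'$, $p$ and $M'$. It shows that the number of the sets $I$ under
  consideration is at most that of the basic words beginning with
  $x_1 \cdots x_k\, y_i$.

  The letters $x_p, y_1, \ldots, y_s$ are distinct, so we conclude by
  summing these bounds.
\end{proof}

Let $F_1 = F_2 = 1$, $F_3 = 2, \ldots$ be the Fibonacci numbers, and
let $\varphi = (1+\sqrt5)/2$.

\begin{thm}[few elements wait]
  \label{th:fib}
  Every greedoid satisfies $N \geq F_{\beta+2} \geq \varphi^\beta$. In
  particular $\beta \leq 1.441 \log N$.
\end{thm}

\begin{proof}
  Apply Proposition~\ref{pr:indep} with $k = 0$ and $M = W(w)$, where
  $|W(w)| = \beta$. It remains to recall that a forest on $m$ vertices
  has at least $F_{m+2}$ independent sets~\cite{PT82}. This is clear
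  for $m \leq 1$. For $m \geq 2$, take a vertex of degree at most
  one. By induction, at least $F_{m+1}$ independent sets avoid it and
  at least $F_m$ contain it. The inequality $F_{m+2} \geq \varphi^m$
  follows by the same recurrence.
\end{proof}

\begin{exa}[the bound is sharp]
  \label{ex:ladder}
  Consider the partial order on $[n]$ in which $i$ is below $j$ iff
  $j \geq i+2$, and the greedoid of its down-sets. Its basic words
  arise from $1\,2 \cdots n$ by disjoint transpositions of adjacent
  letters, so $N = F_{n+1}$. In $1\,2 \cdots n$ all elements but the
  first one wait. Hence $\beta = n-1$ and $N = F_{\beta+2}$.
\end{exa}

A partial order has a chain that contains all but $O(\log N)$ of its
elements. The next example shows that nothing similar holds for
greedoids. It is therefore essential that $W(w)$ may vary with $w$.

\begin{exa}[no common chain]
  \label{ex:nochain}
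  Let $K$ be a set of $2k$ \emph{keys}, and let $S_1, \ldots, S_m$ be
  its subsets of size $k$. Take further elements $a_1, \ldots, a_{2m}$
  and let $A_j = \{a_1, \ldots, a_j\}$. With $S$ ranging over subsets
  of $K$, the feasible sets are
  \begin{enumerate}
  \item[(a)] $S$, for $|S| < k$;
  \item[(b)] $S \cup A_j$, for $|S| \in \{k,k+1\}$ and $0 \leq j < 2m$;
  \item[(c)] $S_i \cup A_{2i-2} \cup \{a_{2i}\}$, for $i \in [m]$;
  \item[(d)] $S \cup A_{2m}$, for $|S| \geq k$.
  \end{enumerate}
  To check exchange, let $|Y| > |X|$. If $X$ is of type (a) or (d),
  then $Y$ has more keys than $X$, and any key can be added. If $X$ is
  of type (c), then $Y$ contains $a_{2i-1}$, which can be added. If $X$
  is of type (b) with $k+1$ keys, the same holds for $a_{j+1}$. If $X$
  is of type (b) with $k$ keys, then $a_{j+1}$ and all keys outside $S$
  can be added. Should $Y$ contain none of them, it is of type (c) with
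  $S_i = S$ and $j = 2i-2$, and $a_{2i}$ can be added.

  A basic word is determined by the order of the keys, the position of
  the $(k+1)$-st key, and whether the pair selected by the first $k$
  keys is transposed. Hence $N \leq 2(2m+1)(2k)!$ and
  $\log N = O(k \log k)$. However, each pair $a_{2i-1}, a_{2i}$ occurs
  in both orders. So a set of elements that all basic words order in
  the same way must omit at least $m \geq 2^k$ elements.
\end{exa}

\section{Sorting Algorithms}
\label{sec:sorting}

In this section we turn Theorem~\ref{th:fib} into algorithms. They
treat waiting as persistent: once an element is found to wait, it is
stored until it is output, even while it is not available. We first
present a general scheme and then two ways of carrying out its
searches. Finally we consider on-line algorithms.

\subsection{Sorting in rounds}

Let $w$ be the unknown basic word. The scheme maintains a word $u$ and
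a list $\Lambda$, both initially empty, with the following invariant:
\begin{quote}
  $u$ is a prefix of $w$, and $\Lambda$ consists of elements of $W(w)$
  that do not occur in $u$, listed in the order of $w$.
\end{quote}

\begin{defi}[round]
  \label{de:round}
  While $|u| < n$, the following \emph{round} is repeated.
  \begin{enumerate}
  \item \emph{Look ahead.} Starting from $u$, as long as exactly one
    available element lies outside $\Lambda$, tentatively append that
    element. Let $v = c_1 \cdots c_t$ be the appended word, possibly
    empty.
  \item \emph{Locate.} If $\Lambda$ is empty, let $s = t$. Otherwise,
    let $f$ be the first element of $\Lambda$, and find the number $s$
    of letters of $v$ that precede $f$ in $w$.
  \item \emph{Update.}
    \begin{enumerate}
    \item If $s < t$, or if $\Lambda$ is non-empty and contains all
      elements available after $uv$, replace $u$ by
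      $u\, c_1 \cdots c_s\, f$ and delete $f$ from $\Lambda$.
    \item Otherwise replace $u$ by $uv$. If still $|u| < n$, compare
      two available elements outside $\Lambda$, and insert the later
      one at its place in $\Lambda$.
    \end{enumerate}
  \end{enumerate}
\end{defi}

\begin{lem}[properties of rounds]
  \label{le:rounds}
  Rounds are well defined and preserve the invariant. In step~(2), the
  letter $c_i$ precedes $f$ iff $i \leq s$. At most $\beta$ rounds make
  an insertion and at most $\beta$ make a deletion. Any other round is
  the last one and makes no comparison.
\end{lem}

\begin{proof}
  Suppose that $w$ begins with $u\, c_1 \cdots c_i$, where $i < t$. The
  next letter of $w$ is available, so it is $c_{i+1}$ or it belongs to
  $\Lambda$. In the latter case it is $f$, by the invariant. Therefore
  either $w$ begins with $u\, c_1 \cdots c_i\, f$ for some $i < t$, or
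  it begins with $uv$. In the first case the letters of $v$ that
  precede $f$ are $c_1, \ldots, c_i$, and $s = i$. In the second case
  $s = t$. This proves the claim on step~(2), and shows that (3a)
  preserves the invariant when $s < t$. If (3a) applies with $s = t$,
  the letter following $uv$ is in $\Lambda$, so it is again $f$.

  In (3b) the word $uv$ is a prefix of $w$. If it is a proper prefix,
  then some element outside $\Lambda$ is available after it, and by the
  stopping rule of step~(1) there are at least two. The later of two
  such elements is not the next letter of $w$, so it belongs to $W(w)$.

  An element leaves $\Lambda$ only when it enters $u$. Hence each
  element of $W(w)$ is inserted at most once and deleted at most
  once. A round doing neither has $|uv| = n$. Then $\Lambda$ is empty,
  and no comparison is made.
\end{proof}

By the lemma, step~(2) is a \emph{search}: it determines a number $s$
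by tests of the form ``is $s \geq i$?'', each costing one
comparison. The same is true of an insertion into $\Lambda$.

\subsection{The information-theoretic bound}

As in Fredman's algorithm~\cite{Fre76}, we bias each search by the
number of words that are still possible. We use the alphabetic code of
Gilbert and Moore~\cite{GM59}, whose short proof we recall.

\begin{lem}[weighted search]
  \label{le:search}
  Let $p_0, \ldots, p_t$ be a probability distribution. An unknown $s$
  with $p_s > 0$ can be determined with at most $\log(1/p_s) + 2$ tests
  of the form ``is $s \geq i$?''.
\end{lem}

\begin{proof}
  Let $m_i = p_0 + \cdots + p_{i-1} + p_i/2$. These numbers are
  non-decreasing, so one test decides whether $m_s$ is at least a given
  value. Bisect $[0,1)$ repeatedly, keeping the half that contains
  $m_s$, until only one $m_i$ with $p_i > 0$ remains. After
  $\lceil \log(1/p_s) \rceil + 1$ bisections the interval has length at
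  most $p_s/2$. All other $m_i$ with $p_i > 0$ are at distance greater
  than $p_s/2$ from $m_s$, so the search has ended by then.
\end{proof}

We can now prove the main result.

\begin{thm}[information-theoretic bound for greedoids]
  \label{th:main}
  Every greedoid $(E,\F)$ with $N$ basic words can be sorted
  deterministically with at most
  \[
    \log N + 7\beta \;\leq\; 11.1 \log N
  \]
  comparisons. The algorithm runs in time polynomial in $n$ and $|\F|$.
\end{thm}

\begin{proof}
  We run the scheme of Definition~\ref{de:round}. At any time, let $T$
  be the set of basic words consistent with the answers received so
  far. On every word of $T$ the algorithm would have behaved in the
  same way, so the invariant and Lemma~\ref{le:rounds} apply to all of
  them.

  Each search is carried out by Lemma~\ref{le:search}, taking for $p_i$
  the fraction of the words of $T$ for which its outcome is $i$. A
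  search with outcome $s$ multiplies $|T|$ by $p_s$. Initially
  $|T| = N$, the set $T$ never grows, and it always contains $w$. Hence
  the terms $\log(1/p_s)$ of all searches add up to at most $\log N$.

  By Lemma~\ref{le:rounds} there are at most $2\beta$ searches in
  step~(2) and at most $\beta$ insertions. Each insertion is preceded
  by one further comparison. The total is at most
  \[
    \log N + 2 \cdot 3\beta + \beta = \log N + 7\beta .
  \]
  By Theorem~\ref{th:fib}, this is at most
  $(1 + 7 \cdot 1.441) \log N \leq 11.1 \log N$.

  As for the running time, view basic words as the paths from
  $\emptyset$ to $E$ in the acyclic graph on $\F$ with edges
  $X \to X+y$. A word puts $x$ before $y$ iff its path avoids all sets
  that contain $y$ but not $x$. Hence the words satisfying any list of
  answers can be counted by dynamic programming on a subgraph, and this
  yields the numbers $p_i$.
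\end{proof}

\begin{rem}
  The constant $11.1$ has not been optimised, but it cannot be brought
  below $1/\log\varphi > 1.44$. Indeed, on the input $1\,2 \cdots n$ of
  Example~\ref{ex:ladder}, each of the $n-1$ adjacent pairs has to be
  compared.
\end{rem}

\subsection{Efficient algorithms}

The family $\F$ may be exponentially large. We therefore consider
algorithms that can only ask whether a given set is feasible. For the
locating step we use exponential search, as is done for partial orders
in~\cite{HHIRTT25}. Below, $0 \log 0 = 0$, and asymptotic bounds refer
to $N \geq 4$.

\begin{thm}[sorting with an oracle]
  \label{th:oracle}
  A greedoid given by a feasibility oracle can be sorted
  deterministically, in time polynomial in $n$, with at most
  \[
    2 \log N + \beta \log \beta + 6\beta = O(\log N \log\log N)
  \]
  comparisons.
\end{thm}

\begin{proof}
  We run the scheme again. Each round needs $O(n^2)$ oracle
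  calls. Insertions use ordinary binary search. Together with the
  comparisons preceding them, they cost at most
  $\beta(\log\beta + 2)$.

  In step~(2), if $t > 0$, we first compare $f$ with $c_t$. This costs
  at most $2\beta$ overall, and it tells us whether $s = t$. Suppose
  that $s < t$. Let $s_1 < s_2 < \cdots$ be the indices $i < t$ such
  that $f$ is available after $u\, c_1 \cdots c_i$. Then $s = s_h$ for
  some $h$. We test whether $h$ exceeds $1, 2, 4, \ldots$ and then
  bisect, finding $h$ with at most $2 \log h + 2$ comparisons. This
  happens only in rounds that make a deletion, so at most $\beta$
  times.

  It remains to show that the product of the numbers $h$, over all
  these rounds, is at most $N$. Consider the segment
  $c_1 \cdots c_s\, f$ of $w$ that is output in one of them. For each
  $g \leq h$, the letters of $u\, c_1 \cdots c_{s_g}\, f$ form a
  feasible set. It is contained in the feasible set formed by the
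  letters of $u\, c_1 \cdots c_s\, f$, and so it can be extended to the
  latter one element at a time. This gives $h$ admissible arrangements
  of the segment, which differ in the position of $f$. Different rounds
  output disjoint segments, and feasibility depends only on sets. Hence
  the arrangements can be chosen independently, and they yield distinct
  basic words.

  Adding up gives the stated bound, and Theorem~\ref{th:fib} gives its
  asymptotic form.
\end{proof}

The previous algorithms inspect sets that need not occur along
$w$. Topological heapsort~\cite{HHIRTT25,Ber25} does not, and this
restriction leads to the following model.

\begin{defi}[on-line algorithm]
  An \emph{on-line} algorithm outputs the letters of $w$ one at a
  time. Its only information about the greedoid is that, after it has
  output $j-1$ letters, it is given access to $\Gamma_j(w)$ and to the
  list $\Delta_j$ of those elements of $\Gamma_j(w)$ that are available
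  for the first time. The cost of producing these reports is not
  counted.
\end{defi}

\begin{thm}[on-line sorting]
  \label{th:online}
  Greedoids can be sorted on-line in time
  $O(n + \log N \log\log N)$. For all $3 \leq k \leq n$, every
  deterministic on-line algorithm needs time
  $\Omega(n + \log N \log\log N)$ on some greedoid with $n$ elements
  and $N = 2^{k-1}$ basic words.
\end{thm}

\begin{proof}
  For the upper bound, we keep in a binary heap $H$ the elements that
  were reported at earlier steps and have not yet been output. The
  letter $x_j$ is available at step $j$, so it is the earliest element
  of $H \cup \Delta_j$. We find it with at most $|\Delta_j|$
  comparisons among $\Delta_j$ and the minimum of $H$. We delete it
  from $H$ if it is there, and we insert the elements of
  $\Delta_j - x_j$. All inserted elements wait at step $j$. Hence there
  are at most $\beta$ insertions and $\beta$ deletions, on a heap of
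  size at most $\beta$. Since $\sum_j |\Delta_j| = n$, the total time
  is $O(n + \beta \log \beta)$, and Theorem~\ref{th:fib} applies.

  For the lower bound, writing the output takes time $\Omega(n)$. Add
  to the running example $C_k$ the feasible sets $[j]$, for
  $k < j \leq n$. This is a greedoid with $2^{k-1}$ basic words. Rename
  its first $k$ elements by an arbitrary permutation $\sigma$ of $[k]$,
  and take as input the word
  $\sigma(1) \cdots \sigma(k)\,(k+1) \cdots n$. At each of the first
  $k$ steps, the available elements are exactly the elements of $[k]$
  not yet output. So the reports give no information beyond the
  algorithm's own output, and the $k!$ possibilities for $\sigma$ have
  to be told apart by comparisons. This takes
  $\log k! = \Omega(\log N \log\log N)$ of them.
\end{proof}

\section{Conclusions}
\label{sec:conc}

We have proved that the information-theoretic bound holds for sorting
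full greedoids, answering a question of~\cite{Ber25}. The result covers
partial orders and antimatroids, as well as the pivot orders of
Gaussian elimination. Its proof rests on the exchange axiom, which can be
restated using the description of disjunctive
causes by persistent places from~\cite{BBCGMM18}. Once these causes are
attached to positions, the loss of availability in a greedoid is
explained by places that are only ever filled. The exchange
axiom allows many transpositions to be combined.

On the algorithmic side, the optimal number of comparisons is reached
in time polynomial in the number of feasible sets, and on-line
algorithms must lose a factor $\log\log N$. We leave open whether that
factor can be avoided in time polynomial in $n$ when the greedoid is
given by an oracle. By the argument of Theorem~\ref{th:online}, an
algorithm achieving this would have to explore feasible sets away from
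the order being sorted.

\end{document}
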